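\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\EI}{\mathbb E\!\int}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\nl}{\nabla^{\ell}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Ekman pumping for the Navier-Stokes-Coriolis system\\ between random rough walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
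\maketitle

\begin{abstract}
We study the fast rotation limit of the 3d Navier-Stokes-Coriolis system between two no-slip walls whose roughness has the size of the Ekman layer. The roughness is only assumed to be bounded, Lipschitz, stationary and ergodic. We prove that, almost surely, weak solutions converge towards a two-dimensional Euler or Navier-Stokes flow damped by a deterministic local friction, which is given by a boundary layer problem in a random half-space. Theorems of this kind were known for periodic roughness only. We treat all scalings in which the layer is either linear or hydrostatic. In the linear case the size of the flow is arbitrary. In the hydrostatic case the layer may be nonlinear, with a small but fixed Reynolds number. When the horizontal viscosity does not vanish, we also allow ill-prepared data of finite energy.
\end{abstract}

\section{Introduction}

The purpose of this article is to find the friction that a rough, non-periodic wall exerts on a rapidly rotating fluid. We consider the limit $\eps\to0$ in the system
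\begin{equation}\label{NSC}
\left\{\begin{array}{rll}
\pa_t u+\mu\, u\cdot\na u+\dfrac1\eps e_3\times u+\na p-\nu_h\Delta_h u-\nu_v\pa_3^2u&=0&\text{in }\Omega^\eps,\\
\dv u&=0&\text{in }\Omega^\eps,\\
u|_{\pa\Omega^\eps}&=0,&
\end{array}\right.
\end{equation}
where
\[
\Omega^\eps:=\left\{x\in\R^3,\ \delta\gamma^-(x_h/\ell)<x_3<D-\delta\gamma^+(x_h/\ell)\right\},\qquad \delta:=\sqrt{\eps\nu_v},\quad \ell:=\sqrt{\eps\nu_h}.
\]
The depth $D$, the amplitude $\mu\in[0,1]$ and the viscosities $0<\nu_v\le\nu_h$ may depend on $\eps$. We take the spin-down time as the unit of time, which means that $\nu_v=\eps D^2$, or $\delta=\eps D$. The bumps are as high as the Ekman layer, so that they affect the limit at main order.

The earlier work on this question may be sorted according to the shape of the walls:
\begin{itemize}
\item For flat walls, the limit is a 2d flow $U$ with the damping term $\sqrt2\,U$, called Ekman pumping. See Grenier and Masmoudi \cite{GM} and Masmoudi \cite{M1} for well-prepared data, and \cite{M2,CDGG} for general data. Large scale topography is studied in \cite{CFG}.
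\item For periodic roughness, G\'erard-Varet \cite{GV} obtained a 2d Euler equation with a nonlinear damping, for well-prepared data and under a smallness assumption; see also \cite{GVD}.
\item For arbitrary bounded Lipschitz roughness, Dalibard and Prange \cite{DP} proved the well-posedness of the linear boundary layer system. Dalibard and G\'erard-Varet \cite{DGV} solved a nonlinear version for small data, with a decay rate $z^{-1/3}$ in the distance to the wall. Both papers deal with the layer alone. The second one leaves aside layers driven by an exterior flow, whose equation contains an additional drift.
\item Without rotation, wall laws for random roughness go back to Basson and G\'erard-Varet \cite{BGV}. In that setting the roughness only yields a small correction to the flow.
\end{itemize}
The asymptotics of rotating fluids over a non-periodic rough wall is the motivation given in \cite{DP}. To our knowledge, no convergence theorem has been proved for it.

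Fix $K\ge1$, and let $\mathcal X$ be the compact space of $K$-Lipschitz functions $\gamma:\R^2\to[0,K]$, with the topology of local uniform convergence. We assume that the laws $\mathbb P^\pm$ of $\gamma^\pm$ are translation invariant and ergodic probabilities on $\mathcal X$. No mixing is required: flat, periodic and quasi-periodic walls are special cases. The layers are governed by two numbers, an aspect ratio $\alpha$ and a Reynolds number $\rho$. We assume that $\eps\to0$ along a sequence for which the following limits exist and are finite:
\[
\mu\to\mu_0,\qquad\nu_h\to\nu_0,\qquad \alpha:=\frac\delta\ell=\sqrt{\frac{\nu_v}{\nu_h}}\to\alpha_0,\qquad\rho:=\frac{\mu\eps}{\ell}\to\rho_0 .
\]
In the variables $(y,z)=(x_h/\ell,x_3/\delta)$, the layer $v$ created by an exterior velocity $V\in\R^2$ should solve
\begin{equation}\label{BL}
\left\{\begin{array}{rll}
\rho_0(V+v)\cdot\na v_h-\Delta v_h+v_h^\perp+\na_yq&=0&\text{for }z>\gamma(y),\\
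\alpha_0^2\left(\rho_0(V+v)\cdot\na v_3-\Delta v_3\right)+\pa_zq&=0&\text{for }z>\gamma(y),\\
\dv v&=0,&\\
v&=-V&\text{for }z\le\gamma(y).
\end{array}\right.
\end{equation}
When $\alpha_0=0$, we take $q=0$. Our first result defines the friction law.

\begin{theorem}\label{thm1}
Assume that $\alpha_0\rho_0=0$. There exists $c_K>0$, depending only on $K$, such that for all $V\in\cV:=\{\rho_0|V|\le c_K\}$, the system \eqref{BL} has a stationary solution $v$, unique in the classes specified in Section \ref{sec:tools}. The average $\E v_h$ decays exponentially in $z$, and the map
\[
\beta(V):=-\int_0^\infty\E\, v_h^\perp\,dz
\]
is analytic and satisfies $\beta(V)\cdot V=\EI\left(|\na v_h|^2+\alpha_0^2|\na v_3|^2\right)>0$ for $V\ne0$. It is linear if $\rho_0=0$, and of the form $aV+bV^\perp$ if $\alpha_0=\rho_0=0$.
\end{theorem}

From now on, outside Section \ref{sec:tools}, $\beta:=\beta^-+\beta^+$ is the sum of the laws of the two walls. The limit system is
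\begin{equation}\label{lim}
\pa_tU+\mu_0U\cdot\na U-\nu_0\Delta U+\beta(U)+\na P=0,\qquad\dv U=0\quad\text{in }\R^2 .
\end{equation}
Our main results are the following. Solutions of \eqref{NSC} are extended by zero outside $\Omega^\eps$.

\begin{theorem}\label{thm2}
Assume that $\alpha_0\rho_0=0$. For almost every $(\gamma^-,\gamma^+)$, the following holds. Let $U\in\mathcal C([0,T],H^3(\R^2))$ be a solution of \eqref{lim} such that $\rho_0\|U\|_{L^\infty}<c_K$, and let $u^\eps$ be any Leray solutions of \eqref{NSC}. If
\[
\mathcal E^\eps(t):=\frac1D\int_{\R^2\times(0,D)}|u^\eps(t,x)-(U(t,x_h),0)|^2\,dx
\]
tends to zero for $t=0$, then it tends to zero uniformly on $[0,T]$.
\end{theorem}

\begin{theorem}\label{thm3}
Assume that $\nu_0>0$, so that $\rho_0=0$. For almost every $(\gamma^-,\gamma^+)$, the following holds. Let $u^\eps$ be any Leray solutions of \eqref{NSC} such that $D^{-1}\|u^\eps(0)\|_{L^2}^2$ is bounded, and set $\bar u^\eps:=D^{-1}\int_0^Du_h^\eps\,dx_3$. If $\bar u^\eps(0)\rightharpoonup U_0$ weakly in $L^2(\R^2)$, then $\bar u^\eps$ converges strongly in $L^2_{loc}([0,\infty)\times\R^2)$ towards the Leray solution of \eqref{lim} with initial data $U_0$.
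\end{theorem}

\begin{remark}
\begin{itemize}
\item The condition $\alpha_0\rho_0=0$ covers the following regimes.
\begin{enumerate}
\item $\mu=D=1$ and $\nu_h\gg\nu_v=\eps$. This is the usual anisotropic scaling of \cite{GM,CDGG}, and $\alpha_0=\rho_0=0$. As $U^\perp$ is a gradient, the damping is then a scalar multiple of $U$, however anisotropic the walls may be.
\item $\mu=1$, $\nu_h=\eps/\rho_0^2$ and $D\to0$ at any rate. In this thin layer regime \eqref{BL} is nonlinear, and contains the drift $V\cdot\na v$.
\item $\nu_h=\nu_v$ and $\rho=\mu/D\to0$. Then \eqref{BL} is the Stokes-Coriolis system of \cite{DP}. This includes the linear equations ($\mu=0$), and the nonlinear ones in a tall domain ($\mu=1$, $1\ll D\lesssim\eps^{-1/2}$).
\end{enumerate}
The size of the flow is restricted in the second regime only.

\item We do not identify the limit when $\alpha_0\rho_0>0$. In particular, the scaling $D=1$, $\nu_h=\nu_v=\eps$, $\mu>0$ fixed, which is treated in \cite{GV} for periodic walls, remains open for random walls. In that scaling, Theorem \ref{thm2} and a diagonal argument only show that $\limsup_{\eps\to0}\sup_{[0,T]}\mathcal E^\eps$ tends to zero with $\mu$, where $U$ solves \eqref{lim} for $\alpha_0=1$, $\rho_0=\mu_0=\nu_0=0$.

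\item The exceptional sets depend only on $\alpha_0$, $\rho_0$ and the laws of the walls.

\item Standard energy estimates give local solutions of \eqref{lim} in $H^3$. They are global if $\nu_0>0$, if $\alpha_0=\rho_0=0$, or if the data are small in $H^3$.
\end{itemize}
\end{remark}

Two difficulties prevent us from following the periodic proof of \cite{GV}.
\begin{enumerate}
\item In the periodic case the layer decays exponentially, and its interaction with the error is absorbed by Hardy's inequality. This requires a decay like $1/z$, which is much more than the rate $z^{-1/3}$ available for the Stokes-Coriolis system.
\item The horizontal flux $\int v_h\,dz$ of the layer fluctuates at all scales, and these fluctuations pump fluid far into the interior. In the hydrostatic case, $v_3$ need not decay at all.
\end{enumerate}
We therefore never insert the exact layer in \eqref{NSC}. We use approximate correctors, which have a bounded support in $z$ and a deterministic flux. The basic observation is that the fluctuations of the flux can be removed at a small cost, provided that low and high horizontal frequencies are treated at different heights. Low frequencies are small by ergodicity and are removed next to the wall. High frequencies satisfy a Poincar\'e inequality and are removed far from it.

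The correctors are built in Section \ref{sec:tools}, where Theorem \ref{thm1} is also proved. We prove Theorem \ref{thm2} in Section \ref{sec:channel} and Theorem \ref{thm3} in Section \ref{sec:ill}. The Appendix contains three lemmas on stationary fields. The Hilbert space setting for stationary fields is classical \cite{JKO,BGV}, and the relative energy argument with Hardy's inequality comes from \cite{GM,M1}. Section \ref{sec:ill} combines Tartar's method of oscillating test functions with the compensated compactness argument of \cite{LM,GSR}.

\subsection*{Notations}
We identify $V\in\R^2$ with $(V,0)$, and we set $u^\perp:=(-u_2,u_1,0)$ and $\langle a,b\rangle_\alpha:=a_h\cdot b_h+\alpha^2a_3b_3$. The associated seminorm is $|\cdot|_\alpha$. For gradients, we sum over the three derivatives.

A field $f(\gamma;y,z)$ is \emph{stationary} if $f(\gamma;y+y',z)=f(\gamma(\cdot+y');y,z)$. We write $\EI f:=\int_0^\infty\E f(\cdot\,;0,z)\,dz$, and we call $f$ square integrable if $\EI|f|^2<\infty$. We use the ergodic theorem in the following form \cite[Chapter 7]{JKO}: if $f(\gamma;y)$ is stationary and $\E|f|<\infty$, then almost surely $f(\gamma;\cdot/\ell)\rightharpoonup\E f$ in $L^1_{loc}(\R^2)$ as $\ell\to0$.

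We fix a smooth nonincreasing function $\chi(z)$, equal to $1$ for $z\le K+1$ and to $0$ for $z\ge K+2$, and we set $\chi_R:=\chi(\cdot/R)$.

\section{Presentation of the rescaled system and main tools}\label{sec:tools}

\subsection{The rescaled system}

We write $x$ for $x_h$, we set $z=x_3/\delta$, and we replace $u_3$ by $u_3/\alpha$. The fluid domain becomes
\[
\cO:=\{\gamma^-(x/\ell)<z<H-\gamma^+(x/\ell)\}\subset S:=\R^2\times(0,H),\qquad H:=1/\eps .
\]
Let $\nl:=(\ell\pa_1,\ell\pa_2,\pa_z)$, $(u,w):=\int_S\langle u,w\rangle_\alpha$ and $\|u\|^2:=(u,u)$. Then $\eps\|u\|^2$ is the original energy divided by $D$. A field $w\in H^1_0(\cO)$ is called \emph{admissible} if $\nl\cdot w=0$. A Leray solution is weakly continuous in $L^2$, admissible for almost every $t$, and satisfies for all $t$
\begin{gather}
\frac\eps2\|u(t)\|^2+\int_0^t\|\nl u\|^2\le\frac\eps2\|u(0)\|^2,\label{energy}\\
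\eps(u,\phi)\Big|_0^t=\int_0^t\left[\eps(u,\pa_t\phi)+\rho(u\cdot\nl\phi,u)+(\phi^\perp,u)-(\nl\phi,\nl u)\right]\label{weak}
\end{gather}
for all smooth admissible $\phi$ with compact support in $[0,t]\times\cO$. We shall often use the relations $\rho\ell=\mu\eps$ and $\ell^2=\eps\nu_h$.

If $w$ is admissible, then $\pa_zw_3=-\ell\dv w_h$. Hence Hardy's inequality controls $w_3$ without the weight $\alpha$:
\begin{equation}\label{hardy}
\|w/z\|_{L^2(S)}\le3\|\nl w\|,\qquad\|w/(H-z)\|_{L^2(S)}\le3\|\nl w\| .
\end{equation}
Moreover $\bar w:=\eps\int_0^Hw_h\,dz$ is divergence free in $\R^2$, and $\|\bar w\|_{L^2}\le\sqrt\eps\|w\|$.

\subsection{Approximate correctors}

In the rest of this section we consider a single wall. Let $\cT$ be the space of stationary divergence free fields $\phi$ such that:
\begin{itemize}
\item $\phi$ is smooth, and $\phi$ and each of its derivatives are bounded uniformly in $\gamma$;
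\item $\phi=0$ for $z\le\gamma(y)+s$ and for $z\ge Z$, for some constants $s,Z>0$;
\item the flux $\int_0^\infty\phi_h\,dz$ is a deterministic constant.
\end{itemize}

\begin{definition}\label{def:corr}
A corrector of accuracy $\eta$ is a polynomial in $V$ of the form
\[
\Phi(V)=-\chi V+\sum_{1\le|j|\le N}V^j\phi_j,\qquad\phi_j\in\cT,
\]
with the following properties. There exist polynomials $q(V)$, $G(V)$ without constant term, whose coefficients are square integrable stationary fields with bounded support in $z$, such that almost surely, for all $V$ and all $\psi\in\mathcal C_0^\infty(\{z>\gamma\})^3$,
\begin{equation}\label{C1}
\int\langle\na\Phi,\na\psi\rangle_{\alpha_0}+\langle\Phi^\perp+\rho_0(V+\Phi)\cdot\na\Phi,\psi\rangle_{\alpha_0}=\int q\dv\psi+\langle G,\na\psi\rangle_{\alpha_0}.
\end{equation}
Moreover, for all $V\in\cV$, with $F(V):=\int_0^\infty\Phi_h(V)\,dz$,
\begin{gather}
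\EI|G(V)|_{\alpha_0}^2\le\eta^2|V|^2,\qquad|F(V)^\perp+\beta(V)|\le\eta|V|,\label{C2}\\
\rho_0\,z\,|\Phi(V)|_{\alpha_0}\le1/30 .\label{C3}
\end{gather}
\end{definition}

\begin{remark}\label{rem:G}
By density, \eqref{C1} extends to all $\psi\in H^1(\R^3)$ with compact support which vanish for $z\le\gamma$. Also, the support condition on $G$ only costs a constant factor in \eqref{C2}. Indeed, for $R$ large, replacing $\psi$ by $\chi_R\psi$ modifies only the last term of \eqref{C1}. We may thus replace $G$ by $\chi_RG+\left(\int_z^\infty\chi_R'G_z\right)\otimes e_3$, where $G_z$ is the column of $G$ paired with $\pa_z\psi$. By the Cauchy-Schwarz inequality, this multiplies the norm of $G$ by at most $C_K$.
\end{remark}

\begin{proposition}\label{prop:corr}
If $\alpha_0\rho_0=0$, there exist correctors of every accuracy $\eta>0$. If $\rho_0=0$, they are linear in $V$. In that case the same holds for the reversed rotation, in which $\perp$ is replaced by $-\perp$, and the corresponding friction law is the transpose of $\beta$.
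\end{proposition}

We prove this proposition together with Theorem \ref{thm1} in the next two paragraphs.

\subsection{The Stokes-Coriolis layer}

Here $\alpha_0>0$ and $\rho_0=0$. Let $\cH_0$ be the Hilbert space of stationary fields $w\in H^1_{loc}(\R^3)^3$ which vanish for $z\le\gamma$, with the norm $\|w\|_\cH^2:=\EI|\na w|_{\alpha_0}^2$. Let $\cH$ be the subspace of divergence free fields. By Hardy's inequality, $w/z$ is square integrable for $w\in\cH_0$. Hence
\[
a_\pm(w,\phi):=\EI\langle\na w,\na\phi\rangle_{\alpha_0}\pm w_h^\perp\cdot\phi_h
\]
makes sense as soon as one argument has bounded support in $z$. We say that $v$ solves \eqref{BL} if $V+v\in\cH$ and $a_+(v,\phi)=0$ for all $\phi\in\cT$. Everything rests on the following uniqueness result.

\begin{lemma}\label{lem:liouville}
Let $w\in\cH$ be such that $a_\pm(w,\phi)=0$ for all $\phi\in\cT$, for one choice of the sign. Then $w=0$.
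\end{lemma}

\begin{proof}
By Lemma \ref{lem:dens}, we may take for $\phi$ any field of $\cH$ with bounded support in $z$ and deterministic flux. The horizontal translations form a unitary group on $L^2(\mathbb P)$. For $\lambda>0$, let $P$ and $Q$ be its spectral projections on $\{0<|\xi|<\lambda\}$ and $\{|\xi|\ge\lambda\}$. They act at each fixed $z$, preserve real fields and commute with derivatives. By ergodicity, $I=\E+P+Q$. Moreover $P\to0$ strongly as $\lambda\to0$.

Set $W:=\int_0^zw_h$, so that $w_3=-\dv_yW$ and $\E w_3=0$. For $R\ge1$, we choose $\phi=\phi^0+\phi^1+\phi^2$, with
\[
\phi^0:=\chi_R\,\E w,\qquad\phi^1:=\chi Pw+\chi'PW,\qquad\phi^2:=\chi_RQw+\chi_R'QW .
\]
Each piece is divergence free. The pieces $\phi^1$ and $\phi^2$ have zero flux, since $\phi^1_h=\pa_z(\chi PW)$ and $\phi_h^2=\pa_z(\chi_RQW)$. Finally $\phi=w$ for $z\le K+1$. Thus $\phi$ is an allowed test function, and by orthogonality
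\[
0=a_\pm(\E w,\phi^0)+a_\pm(Pw,\phi^1)+a_\pm(Qw,\phi^2).
\]

$\rhd$ Let first $R\to\infty$. We have $|\chi_R'|\le Cz^{-1}\mathbf 1_{z\ge R}$ and $|\chi_R''|\le Cz^{-2}\mathbf 1_{z\ge R}$. The field $Qw$ is square integrable, since $\E|Qw|^2\le\lambda^{-2}\E|\na_yw|^2$. By Hardy's inequality, so are $QW/z$, $\na_yQW/z$ and $\E w/z$. Therefore $\na\phi^0\to\na\E w$, $\na\phi^2\to\na Qw$ and $\chi_R'QW\to0$ in mean square. The only Coriolis term which is not identically zero in the first and third terms is $\EI Qw_h^\perp\cdot\chi_R'QW$, and it tends to zero. We obtain
\[
\|\E w\|_\cH^2+\|Qw\|_\cH^2=-a_\pm(Pw,\phi^1).
\]

$\rhd$ Let now $\lambda\to0$. The right-hand side only involves $Pw$, $PW$ and their gradients for $z\le K+2$, so it tends to zero by dominated convergence. The left-hand side tends to $\|w\|_\cH^2$.
\end{proof}

$\bullet$ \emph{Construction of $\Phi$.} Consider the linear forms on $\cH_0$
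\[
w\mapsto a_+(\phi,w)-\EI q\dv w,
\]
where $\phi\in\cT$, and $q$ is stationary and square integrable with bounded support in $z$. If they all vanish at some $w$, then $w\in\cH$ and $a_-(w,\phi)=a_+(\phi,w)=0$ for all $\phi\in\cT$, so that $w=0$. Hence they are dense in the dual of $\cH_0$. We approximate the forms $a_+(\chi V,\cdot)$ for $V=e_1,e_2$, and we extend by linearity. For every $\eta>0$, this gives $\Phi\in-\chi V+\cT$ and $q$, linear in $V$, such that
\begin{equation}\label{res}
\left|a_+(\Phi,w)-\EI q\dv w\right|\le\eta|V|\,\|w\|_\cH\qquad\forall w\in\cH_0 .
\end{equation}
The Riesz theorem, Lemma \ref{lem:real} and Remark \ref{rem:G} yield \eqref{C1} and the first bound in \eqref{C2}, with $C\eta$ instead of $\eta$. The condition \eqref{C3} is empty.

$\bullet$ \emph{Convergence as $\eta\to0$.} If $\Phi,\Phi'$ correspond to $\eta,\eta'$, we test both inequalities \eqref{res} with $\Phi-\Phi'\in\cT$, and we get $\|\Phi-\Phi'\|_\cH\le(\eta+\eta')|V|$. Hence $V+\Phi$ converges in $\cH$ to some $V+v$, and $v$ solves \eqref{BL}. It is unique by Lemma \ref{lem:liouville}.

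Deterministic test functions show that $\pa_z^2\E v_h=\E v_h^\perp$ for $z>K$. As $\pa_z\E v_h\in L^2$, the average $\E v_h$ decays exponentially. Taking $w=(1-\chi)V'$ in \eqref{res}, with $V'\in\R^2$, we find
\[
\int_0^\infty(1-\chi)\,\E\Phi_h^\perp=\int_0^\infty\chi'\,\pa_z\E\Phi_h+O(\eta|V|).
\]
The same identity holds for $v$ without remainder, thanks to the differential equation. Since $\E\Phi_h\to\E v_h$ in $H^1(0,K+2)$, we infer that $F^\perp\to-\beta$, which completes \eqref{C2}. Taking $w=V+\Phi$ in \eqref{res} and letting $\eta\to0$ gives $\beta(V)\cdot V=\EI|\na v|^2_{\alpha_0}$. This is positive for $V\neq0$, because $\E v_h$ goes from $-V$ to $0$.

$\bullet$ \emph{Reversed rotation.} The same construction with $a_-$ gives correctors $\Phi^*$, whose fluxes satisfy $F^{*\perp}\to\beta^*$. The numbers $a_+(\Phi(V),V'+\Phi^*(V'))$ and $a_-(\Phi^*(V'),V+\Phi(V))$ tend to zero, and their difference is $F(V)^\perp\cdot V'+F^*(V')^\perp\cdot V$. Hence $\beta^*$ is the transpose of $\beta$.

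\subsection{The hydrostatic layer}

Here $\alpha_0=0$. We identify horizontal vectors with complex numbers, so that $f^\perp=if$, and we write $v$ for $v_h$. For a horizontal field $f$, let
\[
b[f]:=\Big(V+f,\,-\dv_y\int_0^zf\Big),\qquad\cN[f]:=(-\Delta+i)f+\rho_0\dv(b[f]f).
\]
The system \eqref{BL} reads $\cN[v]=0$ for $z>\gamma$, and $v=-V$ for $z\le\gamma$. Let $p>3$ be given by Lemma \ref{lem:lin}. For $k=0,1$, we set
\begin{equation}\label{norms}
\|f\|_k:=\operatorname*{ess\,sup}_\gamma\ \sup_Qe^{z_Q/10}\|f\|_{W^{k,p}(Q)},
\end{equation}
where $Q\subset\{z>0\}$ runs over the unit cubes and $z_Q$ is the height of the center of $Q$.

$\bullet$ \emph{The exact layer.} The exponential weight gives $\|b[f]\|_{L^p(Q)}\le C_K(|V|+\|f\|_1)$ for all $Q$. As $W^{1,p}(Q)\subset L^\infty(Q)$,
\begin{equation}\label{bil}
\|b[f]g\|_0\le C_K(|V|+\|f\|_1)\|g\|_1 .
\end{equation}
We look for $v=\sum_{n\ge1}\rho_0^{n-1}v_n$, where $v_n$ is a homogeneous polynomial of degree $n$ in $(V_1,V_2)$. Let $b_1:=b[v_1]$ and $b_n:=b[v_n]-V$ for $n\ge2$. Lemma \ref{lem:lin} defines $v_1+\chi V$ and $v_n$, $n\geq 2$, as the solutions vanishing for $z\le\gamma$ of
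\[
(-\Delta+i)v_1=0,\qquad(-\Delta+i)v_n=-\sum_{j+k=n}\dv(b_jv_k).
\]
By \eqref{bil} and the usual bound on Catalan numbers, $\|v_n\|_1\le(C_K|V|)^n$. If $c_K$ is small, the series therefore converges on a neighbourhood of $\cV$ to a solution which is analytic in $V$, and $\|v\|_1\le C_K|V|$. The same estimates show that it is the only solution such that $\|v\|_1<\infty$ and $\rho_0\|v\|_1\le C_Kc_K$.

We test the equation with $V+v$ and we average. The convection term is the integral of the divergence of $b[v]\,(V\cdot v+|v|^2/2)$, and it vanishes. This gives $\beta(V)\cdot V=\EI|\na v|^2$. If $\rho_0=0$, then $v=v_1$ is complex linear in $V$, so that $\beta$ is the multiplication by a complex number. Reversing the rotation conjugates this number, that is, transposes $\beta$. Theorem \ref{thm1} is proved.

$\bullet$ \emph{Construction of $\Phi$.} We modify $v$ in three steps. All the fields below are polynomials in $V$ without constant term. They are linear if $\rho_0=0$, and $\cV$ is bounded otherwise. Let us call such a field \emph{small} if its mean square norm is an arbitrarily small multiple of $|V|$, uniformly on $\cV$. At each step we check that $\cN$ is the divergence of a small field, using
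\begin{equation}\label{diff}
\cN[f']-\cN[f]=\dv\Big(-\na(f'-f)+\rho_0b[f'](f'-f)+\rho_0(b[f']-b[f])f\Big)+i(f'-f).
\end{equation}

$\rhd$ \emph{Truncation of the series.} If $v^N:=\sum_{n\le N}\rho_0^{n-1}v_n$, then $\cN[v^N]$ is the divergence of the sum of the terms $\rho_0^{j+k-1}b_jv_k$ with $j,k\le N<j+k$. This sum is small for $N$ large.

$\rhd$ \emph{Smoothing.} We translate $v^N$ upwards by $s\le1$, we mollify it at the scale $s/(4K)$, and we multiply it by $\chi_{1/s}$. The resulting field $\tilde v$ is smooth with bounded derivatives, has bounded support in $z$, and equals $-V$ for $z\le\gamma+s/2$. Moreover $|\tilde v|\le C_K|V|e^{-z/10}$. As $s\to0$, the coefficients of $g:=v^N-\tilde v$ satisfy
\[
\EI e^{z/10}\left(|\na g|^2+|g|^r\right)\to0\qquad\text{for all }r\in[2,\infty),
\]
where the case $r>2$ follows from the case $r=2$ and the uniform bound. We apply \eqref{diff} with $f'=v^N$, $f=\tilde v$. The field $b[v^N]g$ is small by H\"older's inequality, since $b[v^N]$ is bounded in $L^p$ on unit cubes. The field $(b[v^N]-b[\tilde v])\tilde v$ is small, because the vertical component of $b[v^N]-b[\tilde v]$ tends to zero in $L^2(\mathbb P)$ uniformly in $z$. Finally $g=-\pa_z\int_z^\infty g$, and $\int_z^\infty g$ is small. Notice that $\EI\tilde v$ is close to $\EI v$.

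$\rhd$ \emph{Removal of the fluctuations of the flux.} We now fix $\tilde v$, and we set $\tilde F:=\int_0^\infty\tilde v\,dz-\EI\tilde v$. Let $\kappa_L$ be a nonnegative, compactly supported mollifier in $y$ at the scale $L$, and
\[
F_{low}:=\kappa_L*\tilde F,\qquad F_{high}:=\tilde F-F_{low}.
\]
Both are bounded by $C_K|V|$, and their derivatives are bounded uniformly in $L$. By the mean ergodic theorem, $F_{low}$ and $\na F_{low}$ tend to zero in $L^2(\mathbb P)$ as $L\to\infty$. On the other hand,
\[
F_{high}=\dv_yM,\qquad M(y):=\int_{\R^2}\int_0^1\kappa_L(y')\,y'\,\tilde F(y-ty')\,dt\,dy',\qquad|M|\le C_KL|V| .
\]
We choose $L$ large, then $R$ much larger, and we define
\[
\Phi_h:=\tilde v+\chi'F_{low}+\chi_R'F_{high},\qquad\Phi_3:=-\dv_y\int_0^z\Phi_h .
\]
The flux of $\Phi$ is the constant $\EI\tilde v$. Thus $\Phi$ has the form required in Definition \ref{def:corr}, and the second bound in \eqref{C2} holds. We apply \eqref{diff} with $f'=\Phi_h$, $f=\tilde v$. Since $\|\chi_R'\|_{H^1}\le CR^{-1/2}$, the fields $\Phi_h-\tilde v$ and $\na(\Phi_h-\tilde v)$ are small. The field $b[\Phi_h]$ is bounded uniformly in $L$ and $R$. On the support of $\tilde v$, the difference $b[\Phi_h]-b[\tilde v]$ only involves $F_{low}$ and $\na F_{low}$. As for the Coriolis term,
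\[
\Phi_h-\tilde v=\pa_z(\chi F_{low})+\dv_y(\chi_R'M),
\]
and both $\chi F_{low}$ and $\chi_R'M$ are small. Together with Remark \ref{rem:G}, this proves \eqref{C1} with $q=0$, and \eqref{C2}.

Finally, $z|\chi_R'|$ is bounded independently of $R$. Hence $z|\Phi_h|\le C_K|V|$, with a constant which \emph{does not depend on $\eta$}, and \eqref{C3} holds if $c_K$ is small. Proposition \ref{prop:corr} is proved.

\subsection{Strategy of the proof}

For each wall we fix correctors of accuracy $1/n$, $n\ge1$, for both directions of rotation if $\rho_0=0$. We discard the null set on which \eqref{C1} fails for one of them, or on which the ergodic theorem fails for the $z$-integral of a product of two coefficients of some $q$ or $G$. The rest of the proof is deterministic. Given a smooth 2d field $U$, we attach a corrector to each wall and obtain an admissible field $\phi$. We let $\eps\to0$ first, and $\eta\to0$ afterwards, so that the size of the derivatives of the correctors plays no role.

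\section{Estimates in the rough channel}\label{sec:channel}

\subsection{The approximate solution}

Let $U\in\mathcal C_0^\infty([0,T]\times\R^2)$ be divergence free, with values in $\cV$. Let $\Phi^\pm$ be correctors of accuracy $\eta$, and $F:=F^-+F^+$. We choose $Z\ge K+2$ such that all the coefficients of $\Phi^\pm,q^\pm,G^\pm$ vanish for $z\ge Z$, and we set $\cL:=\{\min(z,H-z)\le Z\}$. In this paragraph, $C$ and $o(1)$ may depend on $U$, $\eta$ and the walls, and are uniform in $t$.

Let $B^-:=\Phi^-(U(t,x);x/\ell,z)$. We define $B^+$ from $\Phi^+$ in the same way, followed by the reflection $(z,B_3)\mapsto(H-z,-B_3)$, which leaves the equations unchanged. We set $B:=B^-+B^+$ and
\[
\zeta(z):=(1-\chi(z))(1-\chi(H-z)),\qquad c_\eps:=\Big(\int_0^H\zeta\Big)^{-1}=\eps+O(\eps^2).
\]
The approximate solution is
\[
\phi_h:=U+B_h-c_\eps\zeta F(U),\qquad\phi_3:=-\ell\dv_x\int_0^z\phi_h .
\]
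Since the fluxes are deterministic, $\int_0^H\phi_h\,dz=HU$, so that we also have $\phi_3=\ell\dv_x\int_z^H\phi_h$. As $\phi_h$ vanishes near both walls and beyond them, so does $\phi_3$. Thus $\phi$ is smooth and admissible, with compact support in $\cO$.

Write $\phi=U+B+r$. Then $r_h=-c_\eps\zeta F(U)$. In $\phi_3$, the derivatives with respect to the fast variable $x/\ell$ produce exactly $B_3$, and the other terms carry a factor $\ell$. Outside $\cL$,
\[
r_3=-\ell\dv F^-(U)+\ell\Big(c_\eps\int_0^z\zeta\Big)\dv F(U).
\]
Hence $B$ and $r$ are supported in a fixed compact set in $x$, and
\begin{equation}\label{r}
\begin{aligned}
&|r|+|\pa_tr|\le C(\eps+\ell)\ \text{ in }S,\qquad|\nl r|\le C(\eps+\ell)\ \text{ in }\cL,\\
&\pa_zr_h=0,\qquad|\nl r|\le C\ell(\eps+\ell)\ \text{ outside }\cL .
\end{aligned}
\end{equation}
Since $\ell^2H$ is bounded, it follows that
\begin{equation}\label{close}
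\sqrt\eps\,\|\phi-U\|+\sqrt\eps\,\|\pa_t(\phi-U)\|+\|\nl r\|=o(1).
\end{equation}

\begin{lemma}\label{lem:main}
Let $w$ be admissible, $X:=\sqrt\eps\|w\|$ and $Y:=\|\nl w\|$. Then
\begin{equation}\label{quad}
\Big|\rho(w\cdot\nl\phi,w)-\mu\eps\int_S(w_h\cdot\na U)\cdot w_h\Big|\le\sigma Y^2+o(1)(X^2+Y^2),
\end{equation}
where $\sigma=1/5$ if $\rho_0>0$ and $\sigma=0$ if $\rho_0=0$. Moreover,
\begin{equation}\label{cons}
\Big|(\rho\phi\cdot\nl\phi+\phi^\perp,w)+(\nl\phi,\nl w)-\int_{\R^2}\big(\mu_0U\cdot\na U-\nu_0\Delta U+\beta(U)\big)\cdot\bar w\Big|\le g_\eps(t)(X+Y),
\end{equation}
where $g_\eps$ does not depend on $w$, and $\limsup_{\eps\to0}\|g_\eps\|_{L^2(0,T)}\le4\eta\|U\|_{L^2((0,T)\times\R^2)}$.
\end{lemma}

\begin{proof}
By \eqref{hardy}, $\|w\|_{L^2(\cL)}\le CY$. So any term which is uniformly $o(1)$, supported in $\cL$ and in a fixed compact set in $x$, gives $o(1)Y$ when it is paired with $w$ or $\nl w$.

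$\bullet$ \emph{Proof of \eqref{quad}.} The contribution of $U$ is the term that we subtract. For the lower layer, an integration by parts, \eqref{hardy} and \eqref{C3} give
\[
\rho|(w\cdot\nl B^-,w)|=\rho|(w\cdot\nl w,B^-)|\le3\rho\,\sup\left(z|B^-|_\alpha\right)Y^2\le\left(\sigma/2+o(1)\right)Y^2 .
\]
The upper layer is similar. By \eqref{r}, the contribution of $r$ in $\cL$ is $o(1)Y^2$. Outside $\cL$, we have $\pa_zr_h=0$, so that $w_3$ only occurs with a factor $\alpha$. That contribution is therefore at most $C\rho\ell(\eps+\ell)\|w\|^2=o(1)X^2$.

$\bullet$ \emph{Proof of \eqref{cons}.} We distinguish three types of terms.

$\rhd$ \emph{Interior terms.} As $U^\perp$ is a gradient and $\dv\bar w=0$, we have $(U^\perp,w)=0$. Next,
\[
(\rho U\cdot\nl U,w)+(\nl U,\nl w)=\int_{\R^2}(\mu U\cdot\na U-\nu_h\Delta U)\cdot\bar w,
\]
and we may replace $\mu,\nu_h$ by their limits up to $o(1)X$. Since $\|c_\eps\zeta-\eps\|_{L^2(0,H)}=O(\eps)$,
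\[
(r^\perp,w)=-\int_{\R^2}F(U)^\perp\cdot\bar w+o(1)X .
\]
This is the pumping term. By \eqref{C2}, replacing $-F^\perp$ by $\beta$ costs at most $2\eta\|U(t)\|_{L^2}X$.

$\rhd$ \emph{Remainders.} By \eqref{close}, $(\nl r,\nl w)=o(1)Y$. The field
\[
\rho\left[(B+r)\cdot\nl U+r\cdot\nl B+\phi\cdot\nl r\right]
\]
is $O(\eps+\ell)$ in $\cL$, and $O(\rho\ell(\eps+\ell))=O(\eps(\eps+\ell))$ outside $\cL$. Paired with $w$, it gives $o(1)(X+Y)$.

$\rhd$ \emph{Layer terms.} The fields $B^-$ and $B^+$ have disjoint supports. By symmetry, we are left with
\[
I:=(\nl B^-,\nl w)+\left(B^{-\perp}+\rho(U+B^-)\cdot\nl B^-,w\right).
\]
Up to $o(1)Y$, we may replace $\nl B^-$ by $(\na\Phi^-)(U;x/\ell,z)$, and $\rho,\alpha$ by $\rho_0,\alpha_0$. For the last point, we use that $|\alpha^2-\alpha_0^2|/\alpha\to0$, whether $\alpha_0$ vanishes or not.

Now \eqref{C1} is an identity between polynomials in $V$. We apply the identity between the coefficients of $V^j$ to the function $\psi(y,z)=U^j(t,\ell y)\,w(\ell y,z)$, and we sum over $j$. Each derivative which falls on $U^j$ produces a factor $\ell$. The corresponding terms are $O(\ell)Y$, because the coefficients of $q^-$ and $G^-$, evaluated at $(x/\ell,z)$, are supported in $\cL$ and bounded in $L^2_{loc}$ by the ergodic theorem. As $\nl\cdot w=0$, the main pressure term vanishes. Hence
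\[
|I|\le(1+o(1))\Big(\int_S|G^-(U;x/\ell,z)|_{\alpha_0}^2\Big)^{1/2}Y+o(1)Y .
\]
We expand $|G^-|^2_{\alpha_0}$ into monomials in $U$ and apply the ergodic theorem to each coefficient:
\[
\int_0^T\!\!\int_S|G^-(U;x/\ell,z)|_{\alpha_0}^2\longrightarrow\int_0^T\!\!\int_{\R^2}\Big(\EI|G^-(V)|_{\alpha_0}^2\Big)\Big|_{V=U(t,x)}\le\eta^2\|U\|_{L^2}^2 .
\]
Adding the contributions of the two walls and of the pumping term, we obtain \eqref{cons}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let first $U$ be an arbitrary field as in the previous paragraph. We denote by $f_U$ the $L^2$ projection on divergence free fields of $\pa_tU+\mu_0U\cdot\na U-\nu_0\Delta U+\beta(U)$. Set $w:=u^\eps-\phi$, with $X$ and $Y$ as in Lemma \ref{lem:main}. Combining \eqref{energy} and \eqref{weak} in the usual way, we get
\begin{multline*}
\frac12X(t)^2+\int_0^tY^2\le\frac12X(0)^2\\
-\int_0^t\left[\rho(w\cdot\nl\phi,w)+(\eps\pa_t\phi+\rho\phi\cdot\nl\phi+\phi^\perp,w)+(\nl\phi,\nl w)\right].
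\end{multline*}
By \eqref{close}, $\eps(\pa_t\phi,w)=\int_{\R^2}\pa_tU\cdot\bar w+o(1)X$. By Lemma \ref{lem:main}, for $\eps$ small, the modulus of the bracket is thus at most
\[
(1+\|\na U\|_{L^\infty})X^2+\tfrac14Y^2+\|f_U\|_{L^2}X+(g_\eps+o(1))(X+Y).
\]
We apply the inequalities of Young and Gronwall, and we let $\eps\to0$, then $\eta\to0$. In view of \eqref{close},
\begin{equation}\label{stab}
\limsup_{\eps\to0}\sup_{[0,T]}\eps\|u^\eps-U\|^2\le C\Big(\limsup_{\eps\to0}\eps\|u^\eps(0)-U(0)\|^2+\int_0^T\|f_U\|_{L^2}^2\Big),
\end{equation}
where $C$ depends only on $T$ and $\|\na U\|_{L^\infty}$.

Let now $U$ be the solution in Theorem \ref{thm2}. It belongs to $\mathcal C([0,T],H^3)\cap\mathcal C^1([0,T],L^2)$, and it is the limit in this space of smooth divergence free fields $U_n$ with compact support. For $n$ large, $U_n$ takes values in $\cV$. Moreover $\na U_n$ is uniformly bounded, and $f_{U_n}\to0$ in $L^2$ since $\beta$ is Lipschitz on $\cV$. We apply \eqref{stab} to $U_n$ and let $n\to\infty$. \qed

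\section{Ill-prepared data}\label{sec:ill}

We now prove Theorem \ref{thm3}, and we drop the superscript $\eps$. Since $\nu_0>0$,
\[
\ell\simeq\sqrt\eps,\qquad\rho\le C\sqrt\eps,\qquad\alpha\simeq D\sqrt\eps,\qquad D\le C\eps^{-1/2},
\]
and $\beta(V)=AV$ for some matrix $A$. Set $Y:=\|\nl u\|$. By \eqref{energy}, $\eps\|u\|^2$ and $\int_0^\infty Y^2$ are bounded. Furthermore $\eps\|\na_xu_h\|_{L^2(S)}^2\le CY^2$, so that $\bar u$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. A bar denotes the vertical average.

\subsection{The equation for the vertical average}

Let $\varphi\in\mathcal C_0^\infty([0,T]\times\R^2)$ be divergence free. We build $\phi$ from $\varphi$ as in Section \ref{sec:channel}, using the correctors of the reversed rotation, and we insert it in \eqref{weak}. We use \eqref{close} and \eqref{quad} with $w=u$. We also use \eqref{cons} with $w=u$ and $\mu=\rho=0$, which is legitimate since $\phi$ does not depend on $\mu$. As $\eta$ is arbitrary, we obtain, uniformly in $t\le T$,
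\begin{equation}\label{mean}
\int_{\R^2}\bar u\cdot\varphi\,\Big|_0^t=\int_0^t\!\!\int_{\R^2}\left[\bar u\cdot(\pa_t\varphi+\nu_0\Delta\varphi-A^T\varphi)+\mu\,\overline{u_h\otimes u_h}:\na\varphi\right]+o(1).
\end{equation}
In particular, the functions $t\mapsto\int\bar u\cdot\varphi$ are uniformly Lipschitz up to $o(1)$. Along a subsequence, $\bar u(t)$ therefore converges weakly in $L^2$ for all $t$, to a weakly continuous limit $U(t)$ with $U(0)=U_0$. Thanks to the bound in $L^2(0,T;H^1)$, the convergence is strong in $L^2_{loc}$. It remains to see that the waves do not contribute.

\begin{lemma}\label{lem:waves}
For all divergence free $\varphi\in\mathcal C_0^\infty((0,T)\times\R^2)$,
\[
\int_0^T\!\!\int_{\R^2}\left(\overline{u_h\otimes u_h}-\bar u\otimes\bar u\right):\na\varphi\longrightarrow0 .
\]
\end{lemma}

By \eqref{mean} and this lemma, $U$ is a weak solution of \eqref{lim} in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Such a solution is unique in two dimensions, so that the whole sequence converges, and Theorem \ref{thm3} follows.

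\subsection{Proof of Lemma \ref{lem:waves}}

Let $J$ be the truncation to horizontal frequencies at most $\Lambda$. As $\eps\int_0^T\|u_h-Ju_h\|_{L^2(S)}^2\le C\Lambda^{-2}$, it suffices to prove the lemma with $Ju$ in place of $u$, for fixed $\Lambda$. Constants may now depend on $\Lambda$. On the range of $J$, all Sobolev norms are controlled by the $L^2(\R^2)$ norm, which we denote by $|\cdot|_2$. The symbol $O(\cdot)$ refers to this norm.

$\bullet$ \emph{Vertical modes.} For $k\ge1$, let $c_k:=2\eps\int_0^HJu_h\cos(k\pi\eps z)\,dz$. The tensor to be studied is $\frac12\sum_{k\ge1}c_k\otimes c_k$. By the divergence free condition, the sine coefficients of $\alpha Ju_3$ are $-\frac D{k\pi}\dv c_k$. Hence Parseval's identity gives
\begin{equation}\label{parseval}
\sum_k\Big(|c_k|_2+\frac Dk|\dv c_k|_2\Big)^2\le C,\qquad\sum_kk^2|c_k|_2^2\le\frac{CY^2}\eps .
\end{equation}
Set $N:=\eps^{-2/3}$. The modes $k>N$ contribute at most $C\eps^{1/3}\int Y^2$. From now on $k\le N$, and
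\[
n_k:=|c_k|_2+\frac Dk|\dv c_k|_2+\eps Y .
\]
Let $\Xi_k(z):=\zeta(z)\sin(k\pi\eps z)/(k\pi\eps)$, and let $\cL_0:=\{\min(z,H-z)\le K+2\}$. Since $|\sin(k\pi\eps z)|\le k\pi\eps\min(z,H-z)$, the cut-off $\zeta$ changes $\Xi_k$, $\Xi_k'$ and $\Xi_k''$ only in $\cL_0$, and by bounded amounts. Thus, by \eqref{hardy},
\begin{equation}\label{ap}
\begin{aligned}
a_k&:=2\eps\int_0^HJu_h\,\Xi_k'=c_k+O(\eps Y),\\
p_k&:=2\eps\alpha^2\ell\int_0^HJu_3\,\Xi_k=-\Big(\frac D{k\pi}\Big)^2\dv c_k+O(\eps Y).
\end{aligned}
\end{equation}
In particular $a_k=O(n_k)$, while $p_k$ and $m_k:=a_k+\na p_k$ are $O((1+D/k)n_k)$.

$\bullet$ \emph{The wave equation.} Let $\psi=J\psi\in L^2(\R^2)^2$. By density, \eqref{weak} applies to the admissible field $\phi:=(\Xi_k'\psi,-\ell\,\Xi_k\dv\psi)$. This gives
\begin{equation}\label{wave}
\eps\pa_tm_k+a_k^\perp=g_k,\qquad\text{where }\int_{\R^2}g_k\cdot\psi=2\eps\left[\rho(u\cdot\nl\phi,u)-(\nl\phi,\nl u)\right].
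\end{equation}
We estimate the bracket for $|\psi|_2=1$, using $|\Xi_k|\le1/(k\eps)$, $|\Xi_k'|\le C$ and $|\Xi_k''|\le C(k\eps+\mathbf 1_{\cL_0})$.

$\rhd$ Consider first $\phi_h$. We have $\|\nl\phi_h\|\le Ck$, so the viscous term is at most $CkY$. By \eqref{hardy}, $\|u_3\|_{L^2(S)}\le3HY$ and $\|u_3\|_{L^2(\cL_0)}\le CY$. So the convection term is at most
\[
C\rho\left(\ell\|u\|^2+(k\eps H+1)Y\|u\|\right)\le Ck(1+Y).
\]

$\rhd$ Consider now $\phi_3$. Its derivatives $\ell\na_x\phi_3$ and $\pa_z\phi_3$ are $O(1/k)$ and $O(\sqrt\eps)$ at each height. The two terms are therefore at most
\[
C\alpha\sqrt H\left(k^{-1}+\sqrt\eps\right)Y+C\rho\left(\alpha k^{-1}+\sqrt\eps\right)\|u\|^2\le C(1+D)(1+Y).
\]
Since $\phi_3=0$ when $\dv\psi=0$, we conclude that
\begin{equation}\label{g}
|g_k|_2\le C\eps(k+D)(1+Y),\qquad|\curl g_k|_2\le C\eps k(1+Y).
\end{equation}

$\bullet$ \emph{The cancellation.} Let $\omega_k:=\curl a_k=\curl m_k$. By \eqref{wave}, $\eps\pa_t\omega_k+\dv a_k=\curl g_k$. We combine these two equations with the identity $\dv(a_k\otimes a_k)=\frac12\na|a_k|^2+\omega_ka_k^\perp+a_k\dv a_k$, and we find
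\[
\dv(a_k\otimes a_k)=\tfrac12\na|a_k|^2-\eps\pa_t(\omega_km_k)-\dv a_k\,\na p_k+m_k\curl g_k+\omega_kg_k .
\]
By \eqref{ap}, the main part of $\dv a_k\,\na p_k$ is a multiple of $\na(\dv c_k)^2$. Gradients disappear when we test against $\varphi$, and we move the time derivative onto $\varphi$. Using \eqref{ap}, \eqref{g} and $n_k\le C(1+Y)$, we obtain
\[
\Big|\int_0^T\!\!\int_{\R^2}c_k\otimes c_k:\na\varphi\Big|\le C\eps\int_0^T(1+Y)(k+D)\,n_k\,dt .
\]
Finally, by \eqref{parseval} and the Cauchy-Schwarz inequality,
\[
\sum_{k\le N}(k+D)n_k\le C\left(\sqrt{N/\eps}+\eps N^2\right)(1+Y)\le C\eps^{-5/6}(1+Y).
\]
The modes $k\le N$ thus contribute at most $C\eps^{1/6}\int_0^T(1+Y)^2$, which tends to zero. \qed

\appendix
\section{Lemmas on stationary fields}

\begin{lemma}\label{lem:dens}
Let $\phi\in\cH$ have bounded support in $z$ and a deterministic flux $F$. Then $\phi$ is the limit in $\cH$ of fields of $\cT$ whose supports in $z$ are uniformly bounded.
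\end{lemma}

\begin{proof}
Let $\phi^s$ be the translate of $\phi$ by $s\le1$ upwards, and let $\kappa$ be a mollifier in $\R^3$ at the scale $s/(4K)$. Then $\kappa*\phi^s$ has flux $F$, and it tends to $\phi$ in $\cH$ as $s\to0$. For fixed $s$ and $n\ge1$, set
\[
f:=\kappa*\left(\phi_h^s\mathbf 1_{|\phi_h^s|\le n}\right),\qquad\psi_h:=f+\chi'\Big(\int_0^\infty f\,dz-F\Big),\qquad\psi_3:=-\dv_y\int_0^z\psi_h .
\]
The field $\psi$ has flux $F$ and vanishes for $z\le\gamma+s/2$, so that $\psi\in\cT$. As $n\to\infty$, $\psi_h$ and all its derivatives converge in mean square to those of $\kappa*\phi_h^s$. Hence $\psi\to\kappa*\phi^s$ in $\cH$.
\end{proof}

\begin{lemma}\label{lem:real}
Let $T_0,T_1$ be stationary, and square integrable on bounded intervals in $z$. Assume that $\EI T_0\cdot w+T_1:\na w=0$ for all $w\in\cH_0$ with bounded support in $z$. Then, almost surely, $T_0=\dv T_1$ in $\{z>\gamma\}$. The same holds for scalar equations.
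\end{lemma}

\begin{proof}
Let $\psi\in\mathcal C_0^\infty(\R^3_+)$, and let $f(\gamma)$ be a bounded random variable which vanishes unless the support of $\psi$ lies in $\{z>\gamma\}$. The field $w(y,z):=\int_{\R^2}f(\gamma(\cdot+y'))\psi(y-y',z)\,dy'$ belongs to $\cH_0$. By stationarity, the assumption becomes $\E\left[f\int(T_0\cdot\psi+T_1:\na\psi)\right]=0$. We conclude by letting $f$ be arbitrary and $\psi$ run over a countable dense family.
\end{proof}

The last lemma uses the norms \eqref{norms}, and the following theorem of Jerison and Kenig \cite[Theorem 0.5]{JK}. For a bounded Lipschitz domain of $\R^3$, there exists $p_1>3$ such that $\Delta:W_0^{1,p}\to W^{-1,p}$ is an isomorphism for $2\le p<p_1$. The exponent $p_1$ and the norm of the inverse depend on the domain only through its Lipschitz character and its diameter.

\begin{lemma}\label{lem:lin}
There exist $p\in(3,6]$ and $C_K$, depending only on $K$, with the following property. If $G,g$ are stationary and $\|G\|_0+\|g\|_0<\infty$, the problem
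\[
(-\Delta+i)f=\dv G+g\ \text{ for }z>\gamma,\qquad f=0\ \text{ for }z\le\gamma
\]
has a unique stationary solution such that $f$ and $\na f$ are square integrable, and $\|f\|_1\le C_K(\|G\|_0+\|g\|_0)$.
\end{lemma}

\begin{proof}
We have $\left|\EI|\na f|^2+i|f|^2\right|\ge2^{-1/2}\,\EI\left(|\na f|^2+|f|^2\right)$. Existence and uniqueness follow from the Lax-Milgram theorem and Lemma \ref{lem:real}.

Assume that $\|G\|_0+\|g\|_0\le1$. Let $Q$ be a unit cube with center $(y_Q,z_Q)$, and let $\varpi:=\exp\left(-\frac15|(y,z)-(y_Q,z_Q)|\right)$. Almost surely, $\varpi f\in H^1(\R^3)$, so that we may test the equation with $\varpi^2\bar f$. Since $|\na\varpi|\le\varpi/5$, the commutator is absorbed by the same coercivity inequality, and
\[
\int\varpi^2\left(|\na f|^2+|f|^2\right)\le C\int\varpi^2\left(|G|^2+|g|^2\right)\le Ce^{-z_Q/5}.
\]
Let $\vartheta$ be a cut-off function equal to $1$ on $Q$ and supported at a distance at most $2$ from its center. Then $\Delta(\vartheta f)=\dv(2f\na\vartheta-\vartheta G)+g'$, where the $L^2$ norm of $g'$ is at most $Ce^{-z_Q/10}$. As $H^1\subset L^6$ and $L^2\subset W^{-1,6}$, the right-hand side is bounded by $Ce^{-z_Q/10}$ in $W^{-1,p}$ if $p\le6$. We conclude by the theorem of Jerison and Kenig, applied in the uniformly Lipschitz domains
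\[
\left\{|y-y_Q|<3,\ \max(\gamma(y),z_Q-3)<z<\max(z_Q,K)+3\right\}.\qedhere
\]
\end{proof}

\end{document}
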